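# A short proof of the Baake–Moody enumeration of similar submodules in four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake and Moody counted the similar submodules of $\mathbb Z^4$, $D_4$, the icosian ring and the cubian ring. We give a short proof of all their counting formulas. The main observation is that a similar submodule $M$ of a quaternion order $\mathcal O$ with principal ideals factors uniquely as a primitive right ideal times a left ideal, and that the left ideal is simply $\mathcal OM$.

## 1. The theorem

Identify $\mathbb R^4$ with the real quaternions $\mathbb H$, with norm $|x|^2=x\bar x$. Put
$$\tau=\tfrac12(1+\sqrt5),\qquad \rho=\tfrac12(-1+i+j+k),\qquad \omega=\tfrac12\bigl(\tau+i+(1-\tau)j\bigr).$$
Let $\mathcal O$ be one of the following rings, with centre $\mathfrak o$.

- The *Hurwitz ring* $\mathbb J=D_4^*=\mathbb Z^4\cup(\rho+\mathbb Z^4)$, with $\mathfrak o=\mathbb Z$.
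- The *icosian ring* $\mathbb I$, with $\mathfrak o=\mathbb Z[\tau]$. It is the $\mathbb Z$-span of the vectors obtained from $1,\rho,\omega$ by sign changes and even permutations of the coordinates.
- The *cubian ring* $\mathbb K$, with $\mathfrak o=\mathbb Z[\sqrt2]$. It is the $\mathfrak o$-span of $1$, $(1+i)/\sqrt2$, $(1+j)/\sqrt2$ and $\rho$.

In each case $\mathfrak o$ is a principal ideal domain, with fraction field $K$, and $\mathcal O$ is an order in $K+Ki+Kj+Kk$ containing $\mathbb J$. In particular, $\mathcal O$ has an $\mathfrak o$-basis that is also an $\mathbb R$-basis of $\mathbb H$, it is stable under $x\mapsto\bar x$, and its elements have norms in $\mathfrak o$.

A *similar submodule* of an additive group $\Gamma\subset\mathbb H$ is a subgroup $M=\sigma\Gamma\subseteq\Gamma$, where $\sigma$ is a *similarity*, that is, a nonzero real multiple of an orthogonal map. Define the formal Dirichlet series
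$$F_\Gamma(s)=\sum_M[\Gamma:M]^{-s},\qquad \zeta_{\mathcal O}(s)=\sum_I[\mathcal O:I]^{-s},$$
where $M$ runs over the similar submodules and $I$ over the nonzero right ideals. Let $\zeta_K$ be the Dedekind zeta function of $K$.

**Theorem** (Baake–Moody [1, Theorems 1–4]).

**(a)** *For $\mathcal O=\mathbb I$ and $\mathcal O=\mathbb K$,*
$$F_{\mathcal O}(s)=\frac{\zeta_{\mathcal O}(s)^2}{\zeta_K(4s)}=\frac{\zeta_K(2s)^2\,\zeta_K(2s-1)^2}{\zeta_K(4s)}.$$

**(b)** *For the centred hypercubic lattices,*
$$F_{D_4}(s)=F_{\mathbb J}(s)=\frac{\zeta_{\mathbb J}(s)^2}{(1+4^{-s})\,\zeta(4s)}=\frac{(1-2^{1-2s})^2}{1+4^{-s}}\cdot\frac{\zeta(2s)^2\,\zeta(2s-1)^2}{\zeta(4s)}.$$

**(c)** $F_{\mathbb Z^4}(s)=(1+2\cdot4^{-s})\,F_{\mathbb J}(s)$.

**(d)** *In every case, the number of similar submodules is a multiplicative function of the index. The indices that occur are exactly the nonzero squares $m^2$, where $m$ is any integer for the lattices, $m=x^2+xy-y^2$ for $\mathbb I$, and $m=x^2-2y^2$ for $\mathbb K$, with $x,y\in\mathbb Z$.*

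### Previous work

The proof in [1] writes $M=a\mathcal Ob$ with real quaternions $a,b$, and then takes five steps.

1. The explicit $4\times4$ matrix of $x\mapsto axb$ shows that $a,b$ can be chosen over $K$, with denominator dividing $8$.
2. The denominator is removed using prime factorisation of two-sided ideals in maximal orders, with a case distinction at $2$. This gives a normal form for $(a,b)$.
3. Uniqueness of the normal form is deduced from the automorphism groups of the root systems $D_4$ and $H_4$, with another case distinction.
4. The formulas for $\zeta_{\mathcal O}$ are quoted from the literature.
5. For $\mathbb Z^4$, a second normal form is combined with a computation in the unit group.

The case of $\mathbb K$ is obtained by adapting the argument for $\mathbb I$.

The subject is surveyed by Baake and Zeiner [2]. Kiss and Kutas [3] count orthogonal quadruples of equal length in $\mathbb Z^4$, which amounts to finding $F_{\mathbb Z^4}$. They extract quaternion prime factors one at a time and use Jacobi's count of quaternions of given norm. Conway, Rains and Sloane [4] give existence criteria for similar sublattices in general dimension. Bhowmik and Tsuzuki [5] treat the related problem of counting maximal lattices over $\mathbb Q$, using local Hecke series.

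### What is new

The theorem is Baake and Moody's, as is the idea of counting pairs of ideals. The contribution here is the proof.

Steps 1–3 are replaced by the Proposition in Section 2. Its proof takes a few lines and is identical for the three rings. It needs no rationality argument, no bound on denominators, no factorisation of ideals, and no knowledge of units or root systems. Step 5 is replaced by a parity argument in a group of order four. I have not found this proof in the literature.

We also prove the two classical arithmetic results that [1] quotes: the formulas for $\zeta_{\mathcal O}$ (Section 3), and the following fact (Appendix).

> **(P)** Every left or right ideal of $\mathcal O$ is principal.

Beyond elementary algebra, we use only two textbook theorems.

- **Cayley** [6, Ch. 4]: every similarity of $\mathbb H$ has the form $x\mapsto uxv$ or $x\mapsto u\bar xv$, with $u,v\in\mathbb H\setminus\{0\}$.
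- **Wedderburn**: every finite simple ring is a full matrix ring over a finite field.

## 2. The bijection

From now on, all ideals of $\mathcal O$ are nonzero. A one-sided ideal contains a nonzero element $x\bar x=\bar xx$ of $\mathfrak o$, so it has finite index. For additive groups $X,Y\subset\mathbb H$, write $XY$ for the additive span of the products $xy$.

Call a right ideal $R$ *primitive* if $\mathcal OR=\mathcal O$, that is, if it lies in no proper two-sided ideal.

**Proposition.** *The map $(R,L)\mapsto RL$ is a bijection from the pairs consisting of a primitive right ideal $R$ and a left ideal $L$ onto the similar submodules of $\mathcal O$. Moreover, $[\mathcal O:RL]=[\mathcal O:R]\,[\mathcal O:L]$.*

*Proof.* By (P), write $R=a\mathcal O$ and $L=\mathcal Ob$. Then $M=RL=Rb=a\mathcal Ob$ is a similar submodule. The chain $\mathcal O\supseteq\mathcal Ob\supseteq Rb$ gives its index.

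*Injectivity.* Since $\mathcal OR=\mathcal O$, we recover $L$ as $\mathcal OM$. We then recover $R$ as $Mb^{-1}$, for any generator $b$ of $L$.

*Surjectivity.* Let $M$ be a similar submodule. By Cayley's theorem and $\overline{\mathcal O}=\mathcal O$, we have $M=u\mathcal Ov$ with $u,v\in\mathbb H\setminus\{0\}$. By (P), write the left ideal $\mathcal OM$ as $\mathcal Ob$, and put $c=bv^{-1}$. Then
$$\mathcal Oc=\mathcal OMv^{-1}=\mathcal Ou\mathcal O$$
is stable under right multiplication by $\mathcal O$. Hence $c\mathcal O\subseteq\mathcal Oc$, that is, $c\mathcal Oc^{-1}\subseteq\mathcal O$.

In an $\mathfrak o$-basis of $\mathcal O$, the isometry $x\mapsto cxc^{-1}$ therefore has entries in $\mathfrak o$. Its determinant is $\pm1$, so $c\mathcal Oc^{-1}=\mathcal O$. Consequently
$$R:=Mb^{-1}=u\mathcal Oc^{-1}=uc^{-1}\mathcal O$$
is a right $\mathcal O$-module. Finally, $R\subseteq\mathcal OR=\mathcal OMb^{-1}=\mathcal O$. So $R$ is a primitive right ideal, and $M=R\cdot\mathcal Ob$. ∎

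The map $x\mapsto\bar x$ exchanges left and right ideals and preserves indices. Thus the Proposition gives
$$F_{\mathcal O}(s)=P(s)\,\zeta_{\mathcal O}(s),\qquad\text{where}\quad P(s)=\sum_{R\text{ primitive}}[\mathcal O:R]^{-s}.\tag{1}$$

## 3. Counting ideals: proof of (a) and (b)

The computation in this section is classical; its recursion is the usual Hecke relation.

For nonzero $\mu\in\mathfrak o$, the Chinese remainder theorem splits $\mathcal O/\mu\mathcal O$ into a product of rings $\mathcal O/\pi^n\mathcal O$, with $\pi$ prime in $\mathfrak o$. A right ideal of a product of rings is a product of right ideals. It generates the whole ring as a two-sided ideal exactly when each component does. Hence
$$\zeta_{\mathcal O}=\prod_\pi Z_\pi,\qquad P=\prod_\pi P_\pi,$$
where $\pi$ runs over the primes of $\mathfrak o$ up to units, and $Z_\pi,P_\pi$ are the corresponding sums over right ideals containing a power of $\pi$.

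Fix $\pi$ and consider only such ideals. Put $q=|\mathfrak o/\pi\mathfrak o|$ and $t=q^{-2s}$. If $a\mathcal O$ is one of these ideals, then $I\mapsto aI$ is a bijection from all of them onto those inside $a\mathcal O$. Therefore
$$\text{the ideals inside }a\mathcal O\text{ contribute }[\mathcal O:a\mathcal O]^{-s}Z_\pi\text{ to }Z_\pi.\tag{2}$$

**All cases except $(\mathcal O,\pi)=(\mathbb J,2)$.** The algebra $A=\mathcal O/\pi\mathcal O$ has dimension $4$ over $\mathbb F_q$. It contains an invertible commutator $[x,y]=xy-yx$, because
$$[i,j]=2k\ \text{ in }\mathbb J,\qquad[\omega,j]=k\ \text{ in }\mathbb I,\qquad\Bigl[\tfrac{1+i}{\sqrt2},\tfrac{1+j}{\sqrt2}\Bigr]=k\ \text{ in }\mathbb K.$$
So any simple quotient of $A$ is noncommutative. Wedderburn's theorem and a comparison of dimensions give $A\cong M_2(\mathbb F_q)$. Apart from $0$ and $A$, this ring has $q+1$ right ideals, one for each line in $\mathbb F_q^2$, and each has index $q^2$.

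Sort the ideals $I$ by their image in $A$.

- If the image is $A$, then $I$ contains some $1-\pi x$. It then contains $1-(\pi x)^n$ for all $n$, and hence contains $1$. This case contributes $1$.
- The ideals with image $0$ are those inside $\pi\mathcal O$. By (2), they contribute $t^2Z_\pi$.
- The preimage of each of the other $q+1$ images is a principal ideal of index $q^2$. The ideals with that image are those inside the preimage but not inside $\pi\mathcal O$. By (2), they contribute $(t-t^2)Z_\pi$.

Thus $Z_\pi=1+t^2Z_\pi+(q+1)(t-t^2)Z_\pi$.

Since $A$ is simple, the first item applied to $\mathcal OI$ shows that $I$ is primitive exactly when its image is nonzero. We obtain
$$Z_\pi=\frac1{(1-t)(1-qt)},\qquad P_\pi=(1-t^2)Z_\pi.\tag{3}$$
The Euler factors of $\zeta_K(2s)$, $\zeta_K(2s-1)$ and $\zeta_K(4s)$ at $\pi$ are the reciprocals of $1-t$, $1-qt$ and $1-t^2$. So (1) and (3) prove (a).

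**The case $(\mathbb J,2)$.** Every element of $\rho+\mathbb Z^4$ has odd norm. Hence the elements of even norm in $\mathbb J$ form the lattice
$$D=D_4=\{x\in\mathbb Z^4:x_0+x_1+x_2+x_3\text{ is even}\},$$
of index $4$ in $\mathbb J$. It is a two-sided ideal because the norm is multiplicative. Comparing indices gives $D=(1+i)\mathbb J$, so $D_4$ is similar to $\mathbb J$ and $F_{D_4}=F_{\mathbb J}$.

A right ideal containing both a power of $2$ and an element of odd norm contains $1$. So every proper ideal under consideration lies in $D$. This gives $P_2=1$ and, by (2), $Z_2=1+tZ_2$. Equivalently,
$$Z_2=\frac1{1-t},\qquad P_2=\frac{(1-t^2)Z_2}{1+t},\qquad t=4^{-s}.\tag{4}$$
Together with (1) and (3), this proves (b).

## 4. The lattice $\mathbb Z^4$: proof of (c) and (d)

Call a lattice $C$ *cubic* if it is similar to $\mathbb Z^4$. If its shortest nonzero vectors are $\pm v_1,\dots,\pm v_4$, define its *centring* by
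$$C^+=C+\mathbb Z\cdot\tfrac12(v_1+v_2+v_3+v_4).$$
This is independent of the choice of signs and commutes with similarities. We have $[C^+:C]=2$ and $(\mathbb Z^4)^+=\mathbb J$.

**If $C\subseteq\mathbb Z^4$, then $C^+\subseteq\mathbb J$.** The integer matrix $V$ with columns $v_1,\dots,v_4$ satisfies $V^{\mathsf T}V=m\,\mathrm{Id}$, where $m=|v_1|^2$. Hence $VV^{\mathsf T}=m\,\mathrm{Id}$, and every row sum of $V$ is congruent to $m$ modulo $2$. So the coordinates of $v_1+\dots+v_4$ all have the same parity, as required.

Thus $C\mapsto C^+$ maps similar sublattices of $\mathbb Z^4$ to similar sublattices of $\mathbb J$ of the same index. We count its fibres.

**Exactly three cubic lattices have centring $\mathbb J$.** Since $2\mathbb J\subset D$, the quotient $\mathbb J/D$ is a Klein four-group. Its nonzero classes are represented by $1,\rho,\rho^2$, which have norm $1$ and whose differences have norm $3$. The groups strictly between $D$ and $\mathbb J$ are therefore
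$$C_r=D\cup(\rho^r+D)=\rho^r\mathbb Z^4,\qquad r=0,1,2.$$
Each is cubic, with centring $\rho^r\mathbb J=\mathbb J$. Conversely, if $(\sigma\mathbb Z^4)^+=\mathbb J$, then $\sigma\mathbb J=\mathbb J$. So $\sigma$ is an isometry and preserves $D$. Hence $\sigma\mathbb Z^4$ lies strictly between $D$ and $\mathbb J$.

**The fibres.** Let $M=\sigma\mathbb J\subseteq\mathbb J$. The similarity $\sigma$ multiplies norms by the integer $m=|\sigma(1)|^2$, and $M$ has index $m^2$. The fibre over $M$ consists of those of $\sigma C_0,\sigma C_1,\sigma C_2$ that lie in $\mathbb Z^4=C_0$.

- If $m$ is even, then $M\subseteq D\subset\mathbb Z^4$. The fibre has three elements.
- If $m$ is odd, then $\sigma$ preserves the parity of norms, so it induces an automorphism of $\mathbb J/D$. This takes exactly one $C_r/D$ to $C_0/D$. The fibre has one element.

By (4), the Euler factor of $F_{\mathbb J}$ at $2$ is $1/(1-t)$, with $t=4^{-s}$. Tripling the terms of even index changes it to
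$$1+\frac{3t}{1-t}=\frac{1+2t}{1-t}$$
and leaves the other factors unchanged. This proves (c).

Finally, each series in the theorem is an Euler product whose factors have one of the forms
$$\frac{1+t}{(1-t)(1-qt)^2},\qquad\frac1{1-t},\qquad\frac{1+2t}{1-t},$$
where $t=q^{-2s}$ and $q$ is a prime power. So the counting function is multiplicative. Every power of $t$ has a positive coefficient in each factor. Hence the indices that occur are exactly the squares of the norms of the nonzero ideals $\mu\mathfrak o$. Since $N_{K/\mathbb Q}(x+y\tau)=x^2+xy-y^2$ and $N_{K/\mathbb Q}(x+y\sqrt2)=x^2-2y^2$, this proves (d). ∎

## Appendix: proof of (P)

Fact (P) is classical [7, 8], and the three rings are known to be norm-Euclidean (see [9]). We include a proof for completeness.

On $B=K+Ki+Kj+Kk$, put $\nu(x)=|N_{K/\mathbb Q}(x\bar x)|$. This function is multiplicative and takes positive integer values on $\mathcal O\setminus\{0\}$. It suffices to show that every $x\in B$ has some $y\in\mathcal O$ with $\nu(x-y)<1$.

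Indeed, let $a$ be a nonzero element of a right ideal $I$ with $\nu(a)$ least. For $z\in I$, choose $y$ with $\nu(a^{-1}z-y)<1$. Then $\nu(z-ay)<\nu(a)$, so $z=ay$. Thus $I=a\mathcal O$, and left ideals follow by conjugation.

*The ring $\mathbb J$.* For $x\in\mathbb H$, let $\delta_n\in[0,\frac12]$ be the distance from its $n$th coordinate to $\mathbb Z$. The squared distances from $x$ to $\mathbb Z^4$ and to $\rho+\mathbb Z^4$ add up to
$$\sum_{n=0}^3\Bigl(\delta_n^2+\bigl(\tfrac12-\delta_n\bigr)^2\Bigr)\le1.$$
So every point of $\mathbb H$ is within squared distance $\frac12$ of $\mathbb J$. This settles the case $\mathcal O=\mathbb J$.

*The rings $\mathbb I$ and $\mathbb K$.* Let $d=5$ or $2$, respectively. Write $x=u+w$, with rational part $u\in\mathbb Q^4$ and irrational part $w\in\sqrt d\,\mathbb Q^4$. Then
$$\nu(x)=|u+w|^2\,|u-w|^2=\bigl(|u|^2+|w|^2\bigr)^2-4\langle u,w\rangle^2.$$
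The element $e=\omega$ of $\mathbb I$ has irrational part $w_0=\sqrt5(1-j)/4$. The element $e=(1+i)/\sqrt2$ of $\mathbb K$ has irrational part $w_0=e$. In both cases $0<|w_0|\le1$.

Choose $h\in\mathbb J$ with $|ww_0^{-1}-h|^2\le\frac12$. After subtracting $he$ from $x$, we have $|w|^2\le\frac12$.

Next, choose a point of $\mathbb J$ nearest to $u+w/n$ for each $n\ge1$. These points are bounded, so one of them occurs infinitely often. After subtracting it from $x$, we have
$$|u+w/n|^2\le\tfrac12\quad\text{for infinitely many }n.\tag{5}$$
Hence $|u|^2\le\frac12$ and $\nu(x)\le1$. Equality would require $|u|^2=|w|^2=\frac12$ and $\langle u,w\rangle=0$, contradicting (5). So $\nu(x)<1$. ∎
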